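\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\Tgt}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Pure spinors and the Goldberg--Sachs conjecture in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Taghavi-Chabert's Goldberg--Sachs conjecture, even when one is allowed to replace the given pure spinor by any other. In every dimension $n\geq5$ we construct an explicit non-flat Ricci-flat holomorphic metric whose curvature annihilates a pure spinor field, but for which no maximal totally null distribution, on any open set, is invariant under the geodesic flow.

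In dimension five, we determine how degenerate the Weyl tensor of an Einstein metric must be for the Goldberg--Sachs theorem to hold without a genericity assumption. One further step in the filtration defined by the spinor guarantees that some maximal totally null distribution is integrable and co-integrable. Two further steps guarantee that the given one is. Both thresholds are optimal.
\end{abstract}

\section{Introduction and motivation}
Let $(\mcM,g)$ be a complex Riemannian manifold of dimension $n\geq5$, with Levi-Civita connection $\nabla$, Riemann tensor $R$ and Weyl tensor $C$. Put $m=\lfloor n/2\rfloor$. All objects are holomorphic, and all questions are local. An \emph{almost null structure} is a totally null distribution $\mcN$ of rank $m$, or equivalently the annihilator $\mcN_\xi$ of a pure spinor field $\xi$. It is \emph{co-integrable} if $\mcN^\perp$ is integrable. It determines a filtration $\mfC^4\subset\dots\subset\mfC^{-4}$ of the bundle of Weyl tensors in odd dimensions \cite{TC17}. We call $\mcN$ \emph{special} if
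\begin{equation}\label{eq-special}
C(X,Y,Z,\cdot)=0\qquad\text{for all }X,Y\in\mcN^\perp,\ Z\in\mcN .
\end{equation}
In terms of the filtration, this says $C\in\mfC^0$.

The Goldberg--Sachs theorem \cite{GS62,GHN11} implies that, on an Einstein four-manifold, a special $\mcN$ is integrable wherever the relevant half of $C$ is non-zero. Taghavi-Chabert \cite{TC11,TC12} proved that a special $\mcN$ on a higher-dimensional Einstein manifold is integrable and co-integrable, provided that $C$ is otherwise generic. In \cite[\S5.2.5]{TC17} he conjectured that, for odd $n$, if genericity is weakened to $C\neq0$, then $\mcN$ still satisfies
\begin{equation}\label{eq-GI}
\nabla_XX\in\Gamma(\mcN)\qquad\text{for all }X\in\Gamma(\mcN).
\end{equation}
As a possible alternative he suggested the weaker conclusion
\begin{equation}\label{eq-weak}
\nabla_XX\in\Gamma(\mcN^\perp)\qquad\text{for all }X\in\Gamma(\mcN).
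\end{equation}
In \cite{TC17} these are written as the vanishing of the projections $\Pi^2_{-2}$ and $\Pi^1_{-3}$ of the intrinsic torsion. After contraction of the spinor indices they read $g(\nabla_XY+\nabla_YX,Z)=0$ for $X,Y\in\Gamma(\mcN)$, with $Z\in\mcN^\perp$ and $Z\in\mcN$ respectively. A companion conjecture for even $n$ appears in \cite{TC16}.

Condition \eqref{eq-GI} holds if and only if every geodesic initially tangent to $\mcN$ stays tangent to it, see \cite{BL11}. We then call $\mcN$ \emph{geodesically invariant}. A co-integrable $\mcN$ has this property, since $g(\nabla_XX,Z)=-g(X,[X,Z])$ for $X\in\Gamma(\mcN)$ and $Z\in\Gamma(\mcN^\perp)$.

Special structures may come in continuous families, and a badly chosen member then violates \eqref{eq-GI}, as in Example \ref{exa-product}. The substantial question is whether \emph{some} almost null structure satisfies it. Lorentzian results point towards a positive answer. Durkee and Reall \cite{DR09} showed that an Einstein spacetime with a multiple Weyl aligned null direction always has a geodesic one. In dimension five, optical structures on algebraically special Einstein spacetimes exist without any genericity assumption, see \cite[\S5]{OPPR12} and \cite[Proposition 4.7]{OPP13}.

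In the complex setting the answer is negative. We shall
\begin{itemize}
\item construct, for every $n\geq5$, a non-flat Ricci-flat metric that has special almost null structures, all of which violate \eqref{eq-weak}, and that has no almost null structure at all satisfying \eqref{eq-GI};
\item prove that, for an Einstein metric in dimension five with $C\neq0$, the condition $C\in\mfC^1$ yields an integrable and co-integrable almost null structure, while $C\in\mfC^2$ forces $\mcN$ itself to be one, and show that neither index can be lowered;
\item replace the genericity assumption for $C\in\mfC^0$ in dimension five by the simplicity of one eigenvalue of $C$.
\end{itemize}

\paragraph{Structure of the paper:}
Section \ref{sec-calculus} sets up a frame calculus in dimension five. Section \ref{sec-counter} contains the counterexample, Theorem \ref{thm-counter}. Its metric depends on a function of one variable, and the key step, Proposition \ref{prop-transc}, is that a geodesically invariant structure in general position would force this function to satisfy an algebraic differential equation. The positive results form Theorem \ref{thm-GS5} in section \ref{sec-GS5}.

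\section{Spinor calculus in five dimensions}\label{sec-calculus}
\subsection{Frames and structure equations}
The spinor bundle $\mcS$ of a five-manifold has rank four and a parallel symplectic form $\omega$, and $\Tgt\mcM$ is the tracefree part of $\wedge^2\mcS$, see \cite[Appendix B]{TC17}. Every non-zero spinor $\alpha$ is pure, with $\mcN_\alpha=\alpha\wedge\alpha^\perp$.

Take a frame $e_0,\dots,e_3$ with $\omega(e_0,e_3)=\omega(e_1,e_2)=1$ and the other pairings zero. Indices $i,j$ run over $1,2$. Set
\[
D_i=e_0\wedge e_i,\qquad U=\tfrac12(e_0\wedge e_3-e_1\wedge e_2),\qquad\Delta_i=e_3\wedge e_i .
\]
In the dual coframe $\theta^i,\theta^0,\delta^i$ the metric is
\begin{equation}\label{eq-metric}
g=2\,\theta^2\delta^1-2\,\theta^1\delta^2-\tfrac12(\theta^0)^2 .
\end{equation}
Thus $\mcN_{e_0}=\langle D_1,D_2\rangle$ and $\mcN_{e_0}^\perp=\langle D_1,D_2,U\rangle$. A connection preserving $\omega$ has the form
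\begin{equation}\label{eq-conn}
\begin{aligned}
\nabla e_0&=-he_0+b^1e_1+b^2e_2+ae_3,&\nabla e_1&=-c^2e_0+\mu e_1+\mu_-e_2+b^2e_3,\\
\nabla e_3&=c^0e_0+c^1e_1+c^2e_2+he_3,&\nabla e_2&=c^1e_0+\mu_+e_1-\mu e_2-b^1e_3 .
\end{aligned}
\end{equation}
It induces the Levi-Civita connection if and only if
\begin{equation}\label{eq-structure}
\begin{aligned}
\dd\theta^1&=\theta^1\wedge(\mu-h)+\theta^2\wedge\mu_++\theta^0\wedge c^1+\delta^1\wedge c^0,\\
\dd\theta^2&=\theta^1\wedge\mu_--\theta^2\wedge(\mu+h)+\theta^0\wedge c^2+\delta^2\wedge c^0,\\
\dd\theta^0&=2\,(\theta^1\wedge b^2-\theta^2\wedge b^1+\delta^1\wedge c^2-\delta^2\wedge c^1),\\
\dd\delta^1&=\theta^1\wedge a-\theta^0\wedge b^1+\delta^1\wedge(h+\mu)+\delta^2\wedge\mu_+,\\
\dd\delta^2&=\theta^2\wedge a-\theta^0\wedge b^2+\delta^1\wedge\mu_-+\delta^2\wedge(h-\mu).
\end{aligned}
\end{equation}
Define
\[
\kappa_i=a(D_i),\qquad\phi=a(U),\qquad\sigma_{ij}=b^j(D_i).
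\]
By \eqref{eq-structure}, if these all vanish then $\mcN_{e_0}$ is integrable and co-integrable.

\subsection{The Weyl quartic}
The isomorphism $\wedge^2\Tgt\mcM\cong\odot^2\mcS$ is given by
\begin{equation}\label{eq-table}
\begin{gathered}
D_1\wedge D_2=e_0^2,\qquad U\wedge D_i=e_0e_i,\qquad D_i\wedge\Delta_i=e_i^2,\qquad U\wedge\Delta_i=e_ie_3,\qquad\Delta_1\wedge\Delta_2=e_3^2,\\
D_1\wedge\Delta_2=e_1e_2+e_0e_3,\qquad D_2\wedge\Delta_1=e_1e_2-e_0e_3 ,
\end{gathered}
\end{equation}
with no summation. Write a general spinor as $\pi=xe_0+y_1e_1+y_2e_2+ze_3$. Let $\partial_\alpha$ be the derivative in $\pi$ along a spinor $\alpha$, and let $\partial_i=\partial/\partial y_i$. The Weyl tensor corresponds to a quartic $\Psi(\pi)$. For an Einstein metric, the curvature of $\mcS$ on the bivector $\alpha\beta$ satisfies
\begin{equation}\label{eq-curv}
\omega\big(R(\alpha\beta)\pi,\pi\big)=\partial_\alpha\partial_\beta\Psi+\Lambda\,\omega(\alpha,\pi)\,\omega(\beta,\pi),
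\end{equation}
where $\Lambda$ is a fixed multiple of the scalar curvature.

Give $x,y_i,z$ the \emph{weights} $-1,0,1$. Relative to $\mcN_{e_0}$, the space $\mfC^k$ consists of the quartics all of whose monomials have weight at least $k$. For $k=0$ this agrees with \eqref{eq-special}, by \eqref{eq-table}.

The Weyl tensor of an Einstein metric is closed and co-closed, so $\gamma^a\nabla_a(C_{bcde}\gamma^{bc})=0$. This is the equation $\nabla^{AE}\Psi_{EBCD}=0$, whose frame components are
\begin{align}
\partial_x\nabla_U\Psi&=\partial_2\nabla_{D_1}\Psi-\partial_1\nabla_{D_2}\Psi,\label{eq-B0}\\
\partial_z\nabla_{D_i}\Psi&=\partial_x\nabla_{\Delta_i}\Psi+\partial_i\nabla_U\Psi,\label{eq-Bi}\\
\partial_z\nabla_U\Psi&=\partial_2\nabla_{\Delta_1}\Psi-\partial_1\nabla_{\Delta_2}\Psi.\label{eq-B3}
\end{align}

\section{Ricci-flat metrics with no geodesically invariant null structure}\label{sec-counter}
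Let $f(u)$ be a holomorphic function whose derivatives $f,f',f'',\dots$ are algebraically independent over $\C$. By H\"older's theorem \cite{Ho87}, Euler's Gamma function is an example. On $\C^5$, with coordinates $(u,v,w,s,t)$, define
\begin{equation}\label{eq-coframe}
\begin{aligned}
\theta^1&=\dd v+s\,\dd u,&\delta^1&=w^2\dd w+w\,\dd u,&\chi&=\dd s-w^{-2}\theta^1,\\
\theta^2&=s\chi+t\,\dd u,&\delta^2&=w\chi-(s/w+ft)\,\dd u,&\theta^0&=\dd t+2\big(fv+\tfrac13w^3\big)\dd u .
\end{aligned}
\end{equation}
With $\Theta=s^2/w+t(w+fs)$ we have
\begin{equation}\label{eq-du}
\theta^2\wedge\delta^2=\Theta\,\dd u\wedge\chi,\qquad\Theta\,\dd u=w\theta^2-s\delta^2 .
\end{equation}
Let $\mcM_5$ be a domain on which $f$ is defined and $s,t,w,w+fs,\Theta,f'$ are all non-zero. The forms $\theta^i,\theta^0,\delta^i$ are a coframe there, and we give $\mcM_5$ the metric \eqref{eq-metric}.

\begin{thm}\label{thm-counter}
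For every $n\geq5$, the product $\mcM$ of $\mcM_5$ with flat $\C^{n-5}$ is Ricci-flat and has nowhere vanishing Weyl tensor. Moreover:
\begin{enumerate}
\item[(i)] There is a pure spinor field annihilated by the curvature. Its almost null structure $\mcN$ satisfies $C(X,Y,\cdot,\cdot)=0$ for all $X,Y\in\mcN^\perp$, and in particular is special.
\item[(ii)] Every special almost null structure on an open subset of $\mcM$ violates \eqref{eq-weak} at every point.
\item[(iii)] No almost null structure on a non-empty open subset of $\mcM$ satisfies \eqref{eq-GI}. In particular, none is totally geodetic or co-integrable.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections.

\subsection{Connection and curvature}
\begin{lem}\label{lem-conn}
The non-zero connection forms of $\mcM_5$ are
\begin{gather*}
b^2=f\,\dd u,\qquad c^2=\dd u,\qquad\mu=w^{-2}\dd u,\qquad\mu_+=-\Theta^{-1}\delta^2,\\
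\mu_-=w^{-2}\chi+2w^{-4}\theta^1-2sw^{-5}\delta^1+sw^{-4}\dd u .
\end{gather*}
\end{lem}

\begin{proof}
Using $\dd w=w^{-2}\delta^1-w^{-1}\dd u$ and $\dd s=\chi+w^{-2}\theta^1$, we find in turn
\begin{align*}
\dd\theta^1&=\chi\wedge\dd u+\theta^1\wedge\mu,\qquad\dd\delta^1=\delta^1\wedge\mu,\qquad\dd\theta^0=2(f\theta^1+\delta^1)\wedge\dd u,\\
\dd\chi&=2w^{-5}\delta^1\wedge\theta^1+w^{-4}\theta^1\wedge\dd u-\chi\wedge\mu,\\
\dd\theta^2&=\theta^1\wedge(w^{-2}\chi-2sw^{-5}\delta^1+sw^{-4}\dd u)-\theta^2\wedge\mu+\theta^0\wedge\dd u,\\
\dd\delta^2&=\delta^1\wedge(w^{-2}\chi+2w^{-4}\theta^1+sw^{-4}\dd u)-\delta^2\wedge\mu-f\theta^0\wedge\dd u .
\end{align*}
Since $\theta^2\wedge\mu_+=\chi\wedge\dd u$ and $\delta^2\wedge\mu_+=0$, these are the equations \eqref{eq-structure}.
\end{proof}

Put $\xi=e_0-fe_3$. The spin connection can then be written as
\begin{equation}\label{eq-spinconn}
\nabla\xi=-f'\dd u\,e_3,\qquad\nabla e_3=\dd u\,e_2,\qquad\nabla e_2=\mu_+e_1-\mu e_2,\qquad\nabla e_1=-\dd u\,\xi+\mu e_1+\mu_-e_2 .
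\end{equation}

\begin{prop}\label{prop-curv}
The manifold $\mcM_5$ is Ricci-flat, $R\xi=0$, and
\begin{equation}\label{eq-Psi}
\Psi=q(y_1,y_2)+\tfrac13w\Theta^{-2}(z+fx)\,y_2^3,
\end{equation}
where $q$ is a binary quartic with non-zero $y_1^4$ coefficient. Furthermore,
\begin{equation}\label{eq-top}
g\big(R(X,Y)Y,X\big)=R_0(X,Y)+f'\,stw\,\Theta^{-3}\big((\theta^2\wedge\delta^2)(X,Y)\big)^2,
\end{equation}
where $R_0$ is a polynomial in the frame components of $X,Y$ with coefficients rational in $v,w,s,t,f$.
\end{prop}

\begin{proof}
Differentiating \eqref{eq-spinconn} gives
\begin{equation}\label{eq-Re3}
R\xi=0,\qquad Re_3=-\dd u\wedge\mu_+\,e_1=w\Theta^{-2}\,\theta^2\wedge\delta^2\,e_1 .
\end{equation}
For any spinor $\alpha$, the Clifford contraction of the spinor-valued $1$-form $R(X,\cdot)\alpha$ is a fixed non-zero multiple of $\mathrm{Ric}(X)\cdot\alpha$. The forms $\theta^2$ and $\delta^2$ are metrically dual to $\Delta_1$ and $-D_1$, and these vectors annihilate $e_1$. Hence $\mathrm{Ric}(X)\in\mcN_\xi\cap\mcN_{e_3}=0$.

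By \eqref{eq-table}, \eqref{eq-curv} and \eqref{eq-Re3}, we have $\partial_z\Psi=\frac13w\Theta^{-2}y_2^3$ and $\partial_x\Psi=f\partial_z\Psi$. This gives \eqref{eq-Psi}. The $y_1^4$ coefficient is a non-zero multiple of the $e_2$-component of $R(D_1,\Delta_1)e_1$. Since $\dd u$ and $\chi$ vanish on $D_1$ and $\Delta_1$, this component is
\[
\dd\mu_-(D_1,\Delta_1)=(-2+8-2)\,w^{-7}\neq0 .
\]

Finally, $f'$ does not occur in the connection forms, nor in $\dd b^2=0$, nor in the derivatives listed in the proof of Lemma \ref{lem-conn}. It therefore enters the curvature only through the term $stf'\dd u$ of $\dd\Theta$, which contributes $f'stw\,\Theta^{-3}\theta^2\wedge\delta^2$ to $\dd\mu_+$. The endomorphism multiplying $\mu_+$ sends $D_2\mapsto D_1$ and $\Delta_2\mapsto\Delta_1$, and kills the other frame vectors. This gives \eqref{eq-top}.
\end{proof}

\subsection{Special almost null structures}
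\begin{proof}[Proof of Theorem \ref{thm-counter} (i) and (ii)]
Let $\mcN$ be the sum of $\mcN_\xi$ and a maximal totally null subbundle of $\C U\oplus\C^{n-5}$. Then $\mcN^\perp\subset\mcN_\xi^\perp\oplus\C^{n-5}$ and $\wedge^2\mcN_\xi^\perp\subset\xi\odot\mcS$. As $\partial_\xi\Psi=0$, the Weyl tensor vanishes on $\wedge^2\mcN^\perp$. Under $\mathfrak{spin}(5,\C)$ the spinor module of $\mcM$ is a sum of copies of $\mcS$. The pure spinor of $\mcN$ is annihilated by $\mcN_\xi$, so each of its components is a multiple of $\xi$. This proves (i).

Now let $\mcN'$ be any special almost null structure, and put $V=\Tgt\mcM_5$. We claim that $\mcN'\cap V=\mcN_\xi$. By \eqref{eq-Psi}, the critical points of $\Psi$ form the plane $\langle e_0,e_3\rangle$: the equation $\partial_z\Psi=0$ gives $y_2=0$, and then $\partial_1\Psi=0$ gives $y_1=0$. Let $E_1\subset E_2$ be the projections of $\mcN'$ and $\mcN'^\perp$ to $V$. Then
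\[
E_2^\perp=\mcN'\cap V\subset E_1,\qquad\dim E_2/E_1\leq1,\qquad C(E_2,E_2,E_1,\cdot)=0 .
\]
There are three cases.
\begin{itemize}
\item If $\mcN'\cap V=0$, then $E_2=V$, and $C$ is annihilated by a hyperplane. Hence $C=0$, which is false.
\item Suppose $\mcN'\cap V$ is a null line. This line is $\wedge^2L$ for a Lagrangian plane $L\subset\mcS$. Given $0\neq\alpha\in L$, choose a symplectic basis with $e_0'=\alpha$ and $e_1'\in L$. By \eqref{eq-table}, $\Psi$ vanishes when $e_0'^2$ or $e_0'e_1'$ is paired with any of $e_0'^2$, $e_0'e_i'$, $e_1'e_2'-e_0'e_3'$. It follows that $\alpha$ is a critical point. Thus $L=\langle e_0,e_3\rangle$, which is not Lagrangian.
\item Otherwise $\mcN'\cap V=\mcN_\alpha$, and $\mcN_\alpha$ is special. Then $\alpha$ is a critical point, so $\alpha\in\langle e_0,e_3\rangle$. Since $e_2\in\alpha^\perp$, speciality also gives $\partial_\alpha\partial_2^3\Psi=0$. Hence $\alpha$ is a multiple of $\xi$.
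\end{itemize}
This proves the claim. So $X=\xi\wedge e_2$ and $Y=\xi\wedge e_1$ are sections of $\mcN'$. By \eqref{eq-spinconn} and \eqref{eq-du},
\begin{equation}\label{eq-kappa}
g(\nabla_XX,Y)=f'\,\dd u(X)=f'(w+fs)/\Theta\neq0 ,
\end{equation}
which proves (ii).
\end{proof}

\subsection{Geodesically invariant almost null structures}
A dot denotes the covariant derivative along a geodesic $\gamma(\tau)$.

\begin{lem}\label{lem-Jacobi}
Let $\mcN$ be a geodesically invariant distribution of rank $m$, and let $\gamma$ be a geodesic tangent to it. Then $\mcN^\perp$ has a frame along $\gamma$ consisting of Jacobi fields.
\end{lem}

\begin{proof}
The geodesic flow preserves the total space of $\mcN$. Variations of $\gamma$ through geodesics tangent to $\mcN$ therefore give an $(n+m)$-dimensional space $\mathcal J$ of Jacobi fields. At each $\tau$, the values $J(\tau)$ fill the tangent space, and $\mathcal J$ contains every Jacobi field with $J(\tau)=0$ and $\dot J(\tau)\in\mcN$.

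Let $Y$ be a Jacobi field orthogonal to $\mathcal J$ for the constant symplectic form $g(\dot Y,J)-g(Y,\dot J)$. The second property of $\mathcal J$ gives $Y(\tau)\in\mcN^\perp$. The first shows that $Y(\tau)=0$ implies $\dot Y(\tau)=0$, and so $Y=0$. Such fields $Y$ form a space of dimension $n-m$, which is the rank of $\mcN^\perp$.
\end{proof}

\begin{prop}\label{prop-transc}
If $\mcN$ is a geodesically invariant almost null structure on an open subset of $\mcM$, then $\theta^2\wedge\delta^2$ restricts to zero on $\mcN$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eq-du}, $\dd u$ and $\chi$ are independent on $\mcN$ at some point. Let $\gamma$ be a geodesic from this point with $\dot\gamma(0)\in\mcN$ and $\dot u(0)\neq0$. Let $Y_0,Y_1,\dots$ be the Jacobi frame of Lemma \ref{lem-Jacobi}. We take components in the frame $D_i,U,\Delta_i$, completed by constant vectors on $\C^{n-5}$.

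Let $K$ be the field of meromorphic germs at $\tau=0$ generated over $\C$ by $v,w,s,t,f(u)$ and the components of $\dot\gamma$, $Y_r$ and $\dot Y_r$. It is finitely generated and contains $\dot u$. By \eqref{eq-coframe}, Lemma \ref{lem-conn}, \eqref{eq-top} and the geodesic and Jacobi equations, the derivative of each generator lies in $K[f'(u)]$.

We show that $f'(u)\in K$. If $n$ is odd, $g$ has rank one on $\mcN^\perp$, and we may assume $g(Y_0,Y_0)\neq0$ at $\tau=0$. Then $\mcN$ is spanned by the fields
\[
X=Y_r-\varrho Y_0,\qquad\varrho=g(Y_r,Y_0)/g(Y_0,Y_0).
\]
If $n$ is even, the same holds with $\varrho=0$. In both cases $\varrho$, $\dot\varrho$ and the components of $X$ and $\dot X$ lie in $K$, and
\[
\ddot X=-R(X,\dot\gamma)\dot\gamma-2\dot\varrho\,\dot Y_0-\ddot\varrho\,Y_0 .
\]
Differentiating $g(X,X)=0$ twice, and using $g(X,Y_0)=0$, we obtain
\[
g\big(R(X,\dot\gamma)\dot\gamma,X\big)=g(\dot X,\dot X)-2\dot\varrho\,g(X,\dot Y_0)\in K .
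\]
By the choice of $\gamma$, one of these fields $X$ has $(\theta^2\wedge\delta^2)(X,\dot\gamma)\neq0$. For this $X$, equation \eqref{eq-top} gives $f'(u)\in K$.

Thus $K$ is closed under $\dot u^{-1}\dd/\dd\tau$, and so contains $f^{(j)}(u(\tau))$ for every $j$. These germs are algebraically independent, because $u(\tau)$ is not constant. This is impossible in a finitely generated field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter} (iii)]
Suppose that $\mcN$ satisfies \eqref{eq-GI}. By Proposition \ref{prop-transc}, at each point a non-zero vector of $\langle D_1,\Delta_1\rangle$ is orthogonal to $\mcN$. Being null, it lies in $\mcN$. On a smaller open set, $\mcN$ therefore has a nowhere vanishing section
\[
\ell=\alpha\wedge e_1,\qquad\alpha=Ae_0+Be_3 .
\]
Shrinking again, we may assume that $wA-sB$ vanishes either nowhere or identically.

\emph{Case 1: $wA-sB\neq0$.} Here $\dd u(\ell)=0$ and $\mu_-(\ell)=2w^{-5}(wA-sB)\neq0$. By \eqref{eq-spinconn},
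\[
\nabla_\ell\ell=\alpha'\wedge e_1+\mu_-(\ell)\,\alpha\wedge e_2\qquad\text{with }\alpha'\in\langle e_0,e_3\rangle .
\]
This vector lies in $\mcN$, so it is null, and hence $\alpha'$ is a multiple of $\alpha$. Thus $\alpha\wedge e_2\in\mcN$ and $\mcN\cap\Tgt\mcM_5=\mcN_\alpha$.

For $X=\alpha\wedge(e_1+e_2)$ it follows that $\nabla_XX\in\mcN_\alpha$. The coefficient of $e_2\wedge e_1$ in $\nabla_XX$ must then vanish. It equals
\[
(fA+B)\,\dd u(X)=(fA+B)(wA-sB)/\Theta .
\]
So $\alpha$ is a multiple of $\xi$, and \eqref{eq-kappa} contradicts \eqref{eq-GI}.

\emph{Case 2: $wA-sB=0$.} Now $\mcN$ contains $\operatorname{grad}u=(sD_1+w\Delta_1)/\Theta$, so $\dd u$ vanishes on $\mcN$. Consider a geodesic tangent to $\mcN$, and let each $1$-form stand for its value on the velocity. Put $\lambda=s/w$. Then $\theta^2=\lambda\delta^2$, and the geodesic equations give
\[
\dot\theta^1=-\mu_+\theta^2,\qquad\dot\delta^1=-\mu_+\delta^2,\qquad\dot\theta^2=-\mu_-\theta^1,\qquad\dot\delta^2=-\mu_-\delta^1 .
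\]
Set $E=w\delta^2$ and $\eta=\theta^1-\lambda\delta^1$. From \eqref{eq-coframe} and Lemma \ref{lem-conn},
\[
\dot w=w^{-2}\delta^1,\qquad\dot\lambda=w^{-3}(E+\eta),\qquad\mu_-=w^{-4}(E+2\eta).
\]
Hence $\dot E=-2w^{-3}\delta^1\eta$ and $\dot\eta=-w^{-3}\delta^1(E+\eta)$. Differentiating $\theta^2=\lambda\delta^2$ once, and then a second time, yields
\[
(E+\eta)^2+\eta^2=0,\qquad\delta^1(E+\eta)(E+4\eta)=0 .
\]
So $E=\eta=0$ on every vector of $\mcN$ with $\delta^1\neq0$. Such vectors are dense in $\mcN$, since $\operatorname{grad}u$ is one of them. Therefore
\[
\mcN\subset\C\operatorname{grad}u\oplus\C U\oplus\C^{n-5}.
\]
A totally null subspace of the right-hand side has dimension at most $1+\lfloor(n-4)/2\rfloor=m-1$. This contradiction completes the proof.
\end{proof}

\subsection{Einstein metrics and real pseudo-Riemannian manifolds}
\begin{rem}
For $n\geq6$, let $r$ be a Cartesian coordinate on the flat factor. The metric $r^{-2}g$ is Einstein with non-zero scalar curvature. Conditions \eqref{eq-special}, \eqref{eq-GI} and \eqref{eq-weak} are conformally invariant. After a constant rescaling we thus obtain counterexamples with any prescribed Einstein constant.
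\end{rem}

\begin{rem}
For real coordinates and real $f$, the metric of $\mcM_5$ is real and of split signature. Choose the flat factor so that $\mcM$ has split signature too. Theorem \ref{thm-counter} then holds for \emph{smooth} real almost null structures. Indeed, the proof requires analyticity only of geodesics and Jacobi fields, and this follows from that of the metric.
\end{rem}

\section{The Goldberg--Sachs theorem in five dimensions}\label{sec-GS5}
If $\mcN$ is special, the Weyl operator on bivectors preserves the line bundle $\wedge^2\mcN$ and the rank-three bundle $\wedge^2\mcN^\perp$.

\begin{thm}\label{thm-GS5}
Let $(\mcM,g)$ be a connected five-dimensional Einstein manifold that is not conformally flat, and let $\mcN$ be a special almost null structure. Let $k\geq0$ be the largest integer such that $C$ is a section of $\mfC^k$.
\begin{enumerate}
\item[(i)] If $k\geq2$, then $\mcN$ is integrable and co-integrable.
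\item[(ii)] If $k=1$, the same holds unless the weight-one part of $\Psi$ is everywhere $z$ times the cube of a linear form in $y_1,y_2$. In all cases, an integrable and co-integrable almost null structure exists near every point of a dense open set.
\item[(iii)] If $k=0$, and at some point the eigenvalue of $C$ on $\wedge^2\mcN$ is a simple eigenvalue of $C$ on $\wedge^2\mcN^\perp$, then $\mcN$ is integrable and co-integrable.
\end{enumerate}
\end{thm}

Theorem \ref{thm-counter} shows that the existence statement in (ii) fails for $k=0$. Example \ref{exa-pp} shows that (i) fails for $k=1$.

\subsection{Algebraic consequences of the Bianchi identity}
As in \cite{TC11,TC12}, we start from the components of the Bianchi identity that contain no derivative of the curvature. Take a frame with $\mcN=\mcN_{e_0}$, and write $\Psi=P+P'+\cdots$, where $P$ and $P'$ have weights $k$ and $k+1$. A subscript $z$ denotes $\partial_z$. Put
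\[
F_1=x\partial_1-y_2\partial_z,\qquad F_2=x\partial_2+y_1\partial_z .
\]
By \eqref{eq-conn}, summing over $j$,
\[
-\nabla_X\Psi=\big(a(X)\,x\partial_z+b^j(X)F_j\big)\Psi+(\text{terms of weight}\geq k).
\]
The lowest-weight parts of \eqref{eq-B0}--\eqref{eq-B3} are therefore
\begin{equation}\label{eq-A1}
(\kappa_1\partial_2-\kappa_2\partial_1)P_z=0,\qquad\kappa_iP_{zz}=0,\qquad\phi P_{zz}=0 .
\end{equation}
The part of \eqref{eq-Bi} of weight $k-2$ is
\begin{equation}\label{eq-A2}
\sigma_{ij}F_jP_z+\kappa_i\,xP'_{zz}=\phi\,x\,\partial_iP_z .
\end{equation}
When $\kappa_1=\kappa_2=0$, the part of \eqref{eq-B0} of weight $k-1$ is
\begin{equation}\label{eq-A3}
\phi\,\partial_x(xP_z)=(\sigma_{1j}\partial_2-\sigma_{2j}\partial_1)F_jP .
\end{equation}

\begin{lem}\label{lem-lead}
Let $\Psi$ be any section of $\mfC^k$, $k\geq0$, that solves \eqref{eq-B0}--\eqref{eq-B3}. At a point where $P\neq0$, either $\kappa_i$, $\phi$ and $\sigma_{ij}$ all vanish, or, after a unimodular change of $e_1,e_2$, one of the following holds for some scalars $A,B$:
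\begin{itemize}
\item $k=0$ and $P_z=x\big(A(xz+y_1y_2)+By_2^2\big)$;
\item $k=1$ and $P=Bzy_2^3$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $F_1P_z$ and $F_2P_z$ are linearly independent. If $P_{zz}\neq0$, then \eqref{eq-A1} gives $\kappa_i=\phi=0$, and \eqref{eq-A2} gives $\sigma=0$. If $P_{zz}=0$, then $F_jP_z=x\partial_jP_z$, so the same equations give $\kappa_i=0$ and $\sigma=\phi\,\mathrm{Id}$. Now
\[
\partial_2F_1-\partial_1F_2=-(2+y_1\partial_1+y_2\partial_2)\partial_z,
\]
and $P_z$ is a cubic in $x,y_1,y_2$. So \eqref{eq-A3} becomes $6\phi P_z=0$, and $\phi=0$.

Otherwise we may arrange that $F_1P_z=0$. The kernel of $F_1$ is $\C[x,y_2,Q]$, where $Q=xz+y_1y_2$. To see this, invert $x$ and use $x,y_1,y_2,Q$ as coordinates, so that $F_1=x\partial_1$. No negative power of $x$ can occur in a polynomial element of the kernel, since $y_2$ and $Q$ are algebraically independent modulo $x$.

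This kernel has no element of positive weight. For $k\geq1$ the cubic $P_z$ is non-zero and has weight $k-1$. Hence $k\leq1$, and $P_z$ is $x(AQ+By_2^2)$ if $k=0$, or $y_2(AQ+By_2^2)$ if $k=1$.

It remains to treat $k=1$ with $A\neq0$. Then $P_{zz}\neq0$ and $F_2P_z\neq0$, so $\kappa_i=\phi=\sigma_{i2}=0$. Also $F_1P=-Ay_1y_2^3-By_2^4$. Its two $y$-derivatives are independent, so \eqref{eq-A3} gives $\sigma_{i1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GS5} (i), (iii) and the first assertion of (ii)]
By holomorphy it is enough to prove integrability and co-integrability on a non-empty open set. For $k\geq1$ the assertions follow at once from Lemma \ref{lem-lead}.

For $k=0$ write $P_z=x(\lambda xz+p)$, where $p=p_0y_1^2+p_1y_1y_2+p_2y_2^2$. Then $\partial_x^2\Psi=\lambda z^2$, and $\partial_x\partial_i\Psi\equiv z\,\partial_ip$ modulo $z^2$. By \eqref{eq-table} and \eqref{eq-curv}, the Weyl operator has eigenvalue $\lambda$ on $\wedge^2\mcN$ and eigenvalues $\pm(p_1^2-4p_0p_2)^{1/2}$ on $\wedge^2\mcN^\perp/\wedge^2\mcN$. In the exceptional case of Lemma \ref{lem-lead} these are $A$ and $\pm A$, so $\lambda$ is not simple.
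\end{proof}

\subsection{The exceptional case}
Call a nowhere vanishing null vector field $\ell$ a \emph{Kundt field} if $\nabla_X\ell$ is a multiple of $\ell$ for all $X\in\ell^\perp$.

\begin{lem}\label{lem-Kundt}
In dimension five, a Kundt field is locally a section of an integrable and co-integrable almost null structure.
\end{lem}

\begin{proof}
The distribution $\ell^\perp$ is integrable, so after rescaling $\ell=\operatorname{grad}u$ for some function $u$. The tensor $\mathcal L_\ell g$ vanishes on $\ell^\perp$. Hence, in the local space of orbits of $\ell$, the level sets of $u$ inherit non-degenerate three-dimensional metrics. By the Cauchy--Kovalevskaya theorem there is a function $\varphi$ whose differential along these level sets is null and non-zero.

Pull $\varphi$ back to $\mcM$. The plane $\langle\ell,\operatorname{grad}\varphi\rangle$ is totally null, and its orthogonal complement $\ker\dd u\cap\ker\dd\varphi$ is integrable. For $X\in\ell^\perp$ we have
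\[
g([\ell,\operatorname{grad}\varphi],X)=X(\ell\varphi)-(\mathcal L_\ell g)(\operatorname{grad}\varphi,X)=0 .
\]
So $[\ell,\operatorname{grad}\varphi]$ is a multiple of $\ell$, and the plane is integrable.
\end{proof}

Let $\mcH=D_1^\perp=\ker\delta^2$, let $I$ be the ideal $(y_2,z)$, and put
\[
L_X=x\big(a(X)\partial_z+b^2(X)\partial_2\big)+y_1\big(b^2(X)\partial_z+\mu_-(X)\partial_2\big).
\]
If $\Psi\in I^r$ on an open set, then $-\nabla_X\Psi\equiv L_X\Psi$ modulo $I^r$, by \eqref{eq-conn}. Moreover
\[
\nabla D_1=(\mu-h)D_1+\mu_-D_2+2b^2U+a\Delta_1 .
\]
So $D_1$ is a Kundt field if and only if $a$, $b^2$ and $\mu_-$ vanish on $\mcH$, that is, $L_X=0$ for all $X\in\mcH$.

\begin{proof}[Proof of the existence assertion in Theorem \ref{thm-GS5} (ii)]
We work locally on a dense open set. By the first assertion of (ii), we may take $P=Bzy_2^3$ with $B\neq0$. Write
\[
\Psi=Bzy_2^3+(\epsilon xz^3+z^2r)+z^3(l_1y_1+l_2y_2)+l_0z^4,\qquad r=r_0y_1^2+r_1y_1y_2+r_2y_2^2 .
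\]
Equations \eqref{eq-A1} and \eqref{eq-A2} give
\begin{equation}\label{eq-exc}
\kappa_1=\sigma_{12}=0,\qquad\kappa_2(6\epsilon xz+2r)=3B(\phi-\sigma_{22})\,y_2^2 .
\end{equation}

\emph{Case 1: $\kappa_2\neq0$.} Then $\epsilon=r_0=r_1=0$. The coefficient of $xzy_1$ in \eqref{eq-Bi}, for $i=2$, gives $\kappa_2l_1=0$. So $\Psi$ is a binary quartic in $y_2,z$. It is not a fourth power, since $B\neq0$.

Modulo $I^3$, equation \eqref{eq-B0} and equation \eqref{eq-Bi} for $i=1$ say that $\partial_2$ and $\partial_z$ both annihilate $L_{D_1}\Psi$. Hence $L_{D_1}\Psi=0$. As $\partial_2\Psi$ and $\partial_z\Psi$ are independent, $L_{D_1}=0$. The other two equations give
\[
(\partial_zL_{D_2}-\partial_2L_U)\Psi=0,\qquad(\partial_zL_U-\partial_2L_{\Delta_1})\Psi=0 .
\]

Suppose the three second derivatives of $\Psi$ are independent. Then both operators in brackets vanish. So the first-order operator $L_U$ is divisible by $\partial_z$ and by $\partial_2$, which forces $L_U=0$, and then $L_{D_2}=L_{\Delta_1}=0$. Thus $D_1$ is a Kundt field, and Lemma \ref{lem-Kundt} applies.

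Suppose instead that they are dependent. Then $\Psi$ is annihilated by a quadratic form in $\partial_2,\partial_z$. According as this form has equal or distinct roots, $\Psi=\alpha^3\beta$ or $\Psi=\alpha^4+\beta^4$, with $\alpha,\beta$ independent linear forms in $y_2,z$. Let $\hat\alpha$ be the spinor field with $\alpha=\omega(\hat\alpha,\cdot)$.
\begin{itemize}
\item If $\Psi=\alpha^3\beta$, then $\Psi\in\mfC^3$ relative to $\mcN_{\hat\alpha}$, because $\beta(\hat\alpha)=0$.
\item If $\Psi=\alpha^4+\beta^4$, the two summands contribute cubics divisible by $\alpha^2$ and $\beta^2$ to each of \eqref{eq-B0}--\eqref{eq-B3}. These contributions must vanish separately. So $\alpha^4$ is itself a solution, and it lies in $\mfC^4$ relative to $\mcN_{\hat\alpha}$.
\end{itemize}
Either way, Lemma \ref{lem-lead} shows that $\mcN_{\hat\alpha}$ is integrable and co-integrable.

\emph{Case 2: $\kappa_2$ vanishes identically.} The $e_3$- and $e_2$-components of $Re_0$ are
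\[
\Omega=\dd a+2h\wedge a-2b^1\wedge b^2,\qquad\Omega'=\dd b^2+(h-\mu)\wedge b^2-b^1\wedge\mu_--a\wedge c^2 .
\]
Up to constant factors, they are the coefficients of $x^2$ and $xy_1$ in \eqref{eq-curv}. In particular $\Omega$ vanishes on $\wedge^2\mcN^\perp$.

By \eqref{eq-structure}, $\Omega(D_1,D_2)=0$ reads $\phi\operatorname{tr}\sigma=\det\sigma$. From \eqref{eq-exc} we have $\sigma_{12}=0$ and $\sigma_{22}=\phi$, so $\phi^2=0$. Then \eqref{eq-A3} gives $\sigma_{11}=0$. If $\sigma_{21}$ vanishes too, $\mcN$ itself is the required structure. We assume $\sigma_{21}\neq0$ and show that $D_1$ is a Kundt field.

The equation $\Omega(D_2,U)=0$ gives $a(\Delta_1)=2b^2(U)$. The coefficient of $xy_2^2$ in \eqref{eq-B3} gives $a(\Delta_1)=b^2(U)$. Hence
\[
a(\Delta_1)=b^2(U)=0 .
\]
The weight-zero part of the right-hand side of \eqref{eq-Bi} is now a multiple of $y_2^3$. Comparing the terms free of $x$ gives
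\[
3B\mu_-(D_i)\,y_1y_2^2-2\sigma_{i1}\,y_2r\equiv0\pmod{y_2^3}.
\]
So $\mu_-(D_1)=r_0=0$ and $3B\mu_-(D_2)=2\sigma_{21}r_1$. In particular $\Psi\in I^3$. Modulo $I^2$, equation \eqref{eq-Bi} for $i=2$ reads $\partial_zL_{D_2}\Psi\equiv\partial_2L_U\Psi$, which is $r_1\mu_-(D_2)=0$. Hence $\mu_-(D_2)=0$.

At this stage $a$ is a multiple of $\delta^2$, and \eqref{eq-structure} shows that $\dd\delta^2(D_2,X)=0$ for $X\in\mcH$. By \eqref{eq-table}, $\wedge^2\mcH\subset\langle e_0,e_1\rangle\odot\mcS$. Since $\Psi\in I^3$, the right-hand side of \eqref{eq-curv} lies in $I$ for these bivectors, so $\Omega$ and $\Omega'$ vanish on $\wedge^2\mcH$. For $X\in\mcH$ we obtain
\[
0=\Omega(D_2,X)=-2\sigma_{21}\,b^2(X).
\]
So $b^2$ is also a multiple of $\delta^2$, and then
\[
0=\Omega'(D_2,X)=-\sigma_{21}\,\mu_-(X).
\]
Thus $a$, $b^2$ and $\mu_-$ vanish on $\mcH$, and Lemma \ref{lem-Kundt} completes the proof.
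\end{proof}

\subsection{Sharpness}
\begin{exa}\label{exa-pp}
Let $H=x_1x_2x_3$, and consider the Ricci-flat pp-wave
\[
g=2\,\dd u\,\dd v+H\,\dd u^2+\dd x_1^2+\dd x_2^2+\dd x_3^2 .
\]
Near a generic point, choose a non-zero null vector field $M$ on $\C^3$ with $\operatorname{Hess}H(M,M)=0$. The Weyl tensor is a constant multiple of $\sum H_{,ab}(\dd u\wedge\dd x_a)\otimes(\dd u\wedge\dd x_b)$, so it lies in $\mfC^1$ relative to $\mcN=\langle\partial_v,M\rangle$.

If $\mcN$ satisfied \eqref{eq-GI}, the integral curves of $M$ would be straight lines. Differentiating
\[
x_1M_2M_3+x_2M_3M_1+x_3M_1M_2=0
\]
along them would give $M_1M_2M_3=0$. Where $H\neq0$, these two equations and nullity force $M=0$. Hence Theorem \ref{thm-GS5} (i) fails for $k=1$, even with the weaker conclusion \eqref{eq-GI}.
\end{exa}

\begin{exa}\label{exa-product}
Take the complexified Einstein product $S^2\times S^3$, with non-zero null vector fields $\ell$ on $S^2$ and $M$ on $S^3$. For any such choice, $\mcN=\langle\ell,M\rangle$ is special. It violates \eqref{eq-GI} whenever $M$ is not geodetic. The eigenvalue of $C$ on $\wedge^2\mcN$ is non-zero, since $R(\ell,M)=0$ and $\Lambda\neq0$. So in Theorem \ref{thm-GS5} (iii), simplicity of this eigenvalue cannot be replaced by its non-vanishing.
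\end{exa}

\begin{rem}
We do not determine whether, for $n\geq6$, a deeper step of the filtration guarantees the existence of a geodesically invariant almost null structure.
\end{rem}

\end{document}
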